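\documentclass[pra,aps,a4paper,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\D}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Exact threshold and order of phase separation of a two-component
Bose-Einstein condensate in a square well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the miscibility boundary of a symmetric two-component
Bose-Einstein condensate in a $d$-dimensional infinitely deep square well,
$d=1,2,3$, within Gross-Pitaevskii theory. For all non-negative interaction
strengths, the fully mixed state is the unique ground state if and only if it
is linearly stable. The transition is of second order: the overlap of the
components falls linearly, and the energy quadratically, with the distance
from the threshold. The proof rests on a criterion, valid for general traps,
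which turns local stability into global minimality when the variance of the
density is small enough. Kinetic energy alone does not guarantee a continuous
transition. There are traps in which a strictly stable mixed state is not the
ground state. In the square well itself, the transition is of first order at
strong coupling if the ratio of the atom numbers exceeds $3$ for $d=3$, or
$3.43$ for $d=2$.
\end{abstract}

\maketitle

\section{Introduction}

Whether two fluids mix is decided by comparing the energies of all their
possible arrangements. For two uniform Bose-Einstein condensates (BECs) the
comparison is elementary, and separation occurs when
\begin{equation}\label{cond}
g_{12}>\sqrt{g_{11}g_{22}},
\end{equation}
where the $g$'s are the intra- and inter-component interaction strengths. In
a container of finite size, separation also costs kinetic energy, and
(\ref{cond}) is no longer sufficient \cite{ao}.

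Wen, Liu, Cai, Zhang, and Hu \cite{wen} studied this effect in an infinitely
deep square well. For a symmetric mixture, convexity shows that the ground
state is fully mixed when (\ref{cond}) fails \cite{baocai}.
Reference~\cite{wen} extended this to a small, non-explicit range of couplings
beyond (\ref{cond}). From numerical solutions and a two-mode ansatz, it also
concluded that the transition is of second order, and it asserted the same for
asymmetric mixtures. Related work on harmonic traps locates the instability of
the mixed state, and follows the bifurcating branch, by variational,
asymptotic, and numerical methods \cite{navarro,bisset,liu}. Rigorous
descriptions of separated states are available in strong-coupling limits
\cite{aftalion,goldman}.

A bifurcation analysis is local. It cannot exclude that a distant
configuration has the lower energy before the mixed state becomes unstable, in
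which case the transition would come earlier and be discontinuous. The
published work known to us leaves this question open for the square well.

We settle it here for the symmetric mixture, in one, two, and three dimensions
and at every coupling (Sec.~\ref{secEq}). We then show that the answer changes
when the atom numbers are sufficiently different (Sec.~\ref{secUneq}). The
proofs are given in the Appendices and use no numerical simulation.

\section{Equal populations in an infinitely deep square well}\label{secEq}

Let both components have mass $m$ and atom number $N$, and let
$g_{11}=g_{22}$. In a well of width $L$, the energy in units of
$N\hbar^2/mL^2$ is
\begin{equation}\label{fun}
E[\phi_1,\phi_2]=\int_\Omega\Big\{\sum_{\alpha=1,2}
\Big(\frac12|\nabla\phi_\alpha|^2+V\phi_\alpha^2+\frac\beta2\phi_\alpha^4\Big)
+\beta_{12}\phi_1^2\phi_2^2\Big\},
\end{equation}
with $\Omega=(-\frac12,\frac12)^d$, $d\le3$, and $V=0$. We keep $V$ because
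part of the argument holds for any bounded domain and bounded potential. The
couplings $\beta=Nmg_{11}/\hbar^2L^{d-2}$ and
$\beta_{12}=Nmg_{12}/\hbar^2L^{d-2}$ are non-negative. The wave functions
belong to $H_0^1(\Omega)$ and are normalized to unity. They can be taken
non-negative. We write $\rho_\alpha=\phi_\alpha^2$, and measure mixing by the
overlap $\eta=\int\phi_1\phi_2$.

It is convenient to use the parameters
\[
g=\beta_{12}+\beta>0,\qquad \delta=\beta_{12}-\beta\le g .
\]
The mixed state is $(\phi,\phi)$, where $\phi$ is the unique positive
normalized minimizer of $E[\phi,\phi]$. It depends only on $g$, has energy
$e(g)$, and solves
\begin{equation}\label{gp}
-\Delta\phi+2V\phi+2g\phi^3=2\mu\phi .
\end{equation}
Put $\rho=\phi^2$ and $\av f=\int\rho f$. For $\phi f\in H_0^1$, the
ground-state representation reads
\begin{equation}\label{form}
\D(f):=\av{|\nabla f|^2}
=\int|\nabla(\phi f)|^2+(2V+2g\rho-2\mu)(\phi f)^2 .
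\end{equation}
Following \cite{lm}, we factor out the mixed state by writing
$\phi_\alpha=\phi u_\alpha$. Whenever $\int(\rho_1+\rho_2)=2$,
Eq.~(\ref{form}) gives
\begin{equation}\label{split}
E-e(g)=\frac12\sum_\alpha\D(u_\alpha)
+\frac g4\int(\rho_1+\rho_2-2\rho)^2-\frac\delta4\int(\rho_1-\rho_2)^2 .
\end{equation}
Two eigenvalues enter the analysis:
\begin{equation}\label{eig}
\delta_*(g)=\inf_{\av f=0}\frac{\D(f)}{4\av{\rho f^2}},\qquad
\lambda=\inf_{\av f=0}\frac{\D(f)}{\av{f^2}} .
\end{equation}
Expanding (\ref{split}) around $u_1=u_2=1$ shows that the Hessian of the
energy at fixed atom numbers is non-negative exactly when
$\delta\le\delta_*(g)$. This is what we mean by linear stability. Our main
result is that $\delta_*$ is also the global threshold.

\begin{theorem}\label{thm1}
Consider the square well with $d=1,2,3$ and any $\beta,\beta_{12}\ge0$.

(a) If $\delta\le\delta_*(g)$, then $(\phi,\phi)$ is the unique non-negative
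ground state.

(b) If $\varepsilon=\delta-\delta_*(g)>0$, then every non-negative ground
state satisfies
\[
c\,\varepsilon\le1-\eta\le C\varepsilon,\qquad
c\,\varepsilon^2\le e(g)-E\le C\varepsilon^2 .
\]
The constants $c,C>0$ are uniform for $g$ in bounded sets.

(c) One has $\pi^2/2^{d+2}\le\delta_*(g)\le315\pi^2/296$, and
$\delta_*(g)\to\pi^2/4$ as $g\to\infty$.
\end{theorem}

The phase boundary is therefore the curve
$\beta_{12}-\beta=\delta_*(\beta+\beta_{12})$. The transition is of second
order at every point of it, and the order parameter
$\|\phi_1-\phi_2\|_2=\sqrt{2(1-\eta)}$ has exponent $1/2$. At strong coupling,
the critical value of $g_{12}-g_{11}$ approaches $\pi^2\hbar^2L^{d-2}/4Nm$ in
all three dimensions. A line of constant $g$ crosses the boundary at most
once. We do not prove the same for a line of constant $\beta$, but (c)
confines all its crossings to an explicit window.

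The difficulty in (a) is that the density is not uniform. The following
criterion measures how much non-uniformity can be tolerated. Let
\[
w=4\delta\rho,\qquad W=\av w,\qquad \sigma^2=\av{(w-W)^2}.
\]

\begin{proposition}\label{prop}
Let $\Omega$ be any bounded domain and $V$ any bounded potential. Suppose that
$\beta\ge0$, $0<\delta\le\delta_*$, and
\begin{equation}\label{crit}
\theta^2:=\frac{\sigma^2}{\lambda(2\lambda+W)}<1 .
\end{equation}
Then every normalized non-negative pair satisfies
\begin{equation}\label{coer}
E-e(g)\ge\frac{(1-\theta)\lambda}{8}\,(s_1+s_2)^2,\qquad
s_\alpha=1-\Big(\int\phi\,\phi_\alpha\Big)^2 .
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{appA}. We also give there a one-dimensional trap
with $\delta<\delta_*$ whose ground state is not mixed, so (\ref{crit}) cannot
simply be dropped. In Appendix~\ref{appB} we show that in the square well
$\theta<0.99$ and $\lambda\ge\pi^2$ throughout the stable region.
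Theorem~\ref{thm1} is then deduced in Appendix~\ref{appC}, where we also show
that (a) holds in every bounded convex container once $g$ is large.

\section{Unequal populations in an infinitely deep square well}\label{secUneq}

Now let the atom numbers be $N(1\pm p)$ with $0<p<1$. The energy is still
(\ref{fun}), but $\int\rho_1=1+p$ and $\int\rho_2=1-p$. The order parameter
used in \cite{wen} for asymmetric mixtures is the offset
$\vec r_1-\vec r_2$ between the centers of mass
$\vec r_\alpha=\int\vec x\rho_\alpha/\int\rho_\alpha$. It need not be
continuous.

\begin{theorem}\label{thm2}
Let $d=2$ and $p^2>3/10$, or $d=3$ and $p^2>1/4$. There are constants $c>0$
and $\delta_1<\pi^2/[4(1-p^2)]$ with the following property. For every
sufficiently large $\beta$ there is a $\delta_c\in(0,\delta_1)$ such that:

(a) for $0\le\delta<\delta_c$, all ground states have
$|\vec r_1-\vec r_2|=o(1)$, uniformly in $\delta$, as $\beta\to\infty$;

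(b) for $\delta_c<\delta\le\delta_1$, all ground states have
$|\vec r_1-\vec r_2|\ge c$;

(c) at $\delta=\delta_c$, ground states of both kinds coexist, and the slope
of the ground-state energy as a function of $\beta_{12}$ drops by at least $c$.
\end{theorem}

The transition is thus of first order, and the second-order picture proposed
in \cite{wen} for asymmetric mixtures does not hold in general. The conditions
on $p$ are met when $N_1/N_2>3.43$ in the square and $N_1/N_2>3$ in the cube.
They are sufficient conditions, and we do not claim that they are necessary.

The mechanism is the degeneracy of the lowest spin mode. For $p\neq0$, modes
along different axes interact through a cubic term in the energy. This makes
the quartic Landau coefficient for separation along the diagonal proportional
to $2d-1-10(d-1)p^2$, which can be negative only if $d\ge2$. The calculation
and the passage to finite $\beta$ are in Appendix~\ref{appD}.

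\section{Conclusions}

For a symmetric two-component BEC in a square well, the range in which kinetic
energy prevents phase separation is given exactly by a linear eigenvalue
problem. The transition at its edge is of second order, in one, two, and three
dimensions and at all couplings. This continuity depends on the trap and on
the balance of the populations. In a square or cubic well at strong coupling,
a moderate imbalance is enough to make the transition first order.

\appendix

\section{From local to global stability}\label{appA}

\subsection{Proof of Proposition~\ref{prop}}

Since $g-\delta=2\beta\ge0$, Eq.~(\ref{split}) implies
\begin{equation}\label{A1}
4[E-e(g)]\ge2\D(u_1)+2\D(u_2)+\av{w(u_1^2-1)(u_2^2-1)},
\end{equation}
with equality if $\beta=0$. Write $u_\alpha=m_\alpha+f_\alpha$ with
$m_\alpha=\av{u_\alpha}\in[0,1]$. Then $\av{f_\alpha}=0$ and
$\av{f_\alpha^2}=1-m_\alpha^2=s_\alpha$. Set
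\[
\gamma=m_1m_2,\qquad P=s_1s_2,\qquad \xi=m_1s_2f_1+m_2s_1f_2 .
\]
Direct expansion gives the pointwise identity
\begin{equation}\label{A2}
(u_1^2-1)(u_2^2-1)=(u_1u_2-\gamma)^2+P-2\xi-(f_1^2+f_2^2-2\gamma f_1f_2).
\end{equation}
We split the kinetic energy as $2\D(f_1)+2\D(f_2)=K_++K_-$, where
\[
K_\pm=\frac{1\pm\gamma}2\,\D(f_1+f_2)+\frac{1\mp\gamma}2\,\D(f_1-f_2).
\]
Applying one definition in (\ref{eig}) to each part, we get
\[
K_-\ge\av{w(f_1^2+f_2^2-2\gamma f_1f_2)},\qquad
K_+\ge\lambda S,\qquad S:=s_1+s_2+2\gamma\av{f_1f_2}.
\]
The first bound cancels the last term of (\ref{A2}).

Next, let $Z$ be the non-negative root of
\[
Z^2=S-2P=m_1^2s_2+m_2^2s_1+2\gamma\av{f_1f_2}.
\]
The right side is non-negative by the Cauchy-Schwarz inequality. One has
$\av\xi=0$ and $\av{\xi^2}=PZ^2$, so $\av{w\xi}\le\sigma Z\sqrt P$. Dropping
the square in (\ref{A2}), we arrive at
\[
4[E-e(g)]\ge\lambda Z^2+(2\lambda+W)P-2\sigma Z\sqrt P
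\ge(1-\theta)\big[\lambda Z^2+(2\lambda+W)P\big]\ge(1-\theta)\lambda S .
\]
Finally, $S\ge(1-\gamma)(s_1+s_2)$ and
$1-\gamma\ge1-\frac12(m_1^2+m_2^2)=\frac12(s_1+s_2)$. This proves
(\ref{coer}). For later use we note that
\begin{equation}\label{A3}
1-\eta=1-\gamma-\av{f_1f_2}\le1-\gamma^2+\tfrac12(s_1+s_2)\le\tfrac32(s_1+s_2).
\end{equation}

\subsection{A stable mixed state which is not the ground state}

Take $d=1$ and $\beta=0$, so that $\delta=g$. Let $\phi\propto(1+x^2)^{-1}$
for $|x|\le R$. Continue it along its tangents until it vanishes, which
defines the interval $\Omega$, and normalize it. The potential
$V=\phi''/2\phi-g\phi^2$ is bounded. With this potential $\phi$ solves
(\ref{gp}) with $\mu=0$, and by (\ref{split}) it is the mixed state.

The Cauchy-Schwarz inequality gives
\[
|f(x)-f(0)|^2\le\D(f)\,\Big|\int_0^x\rho^{-1}\Big|,\qquad
|\av f-f(0)|^2\le2\D(f)\int_{x>0}\rho^{-1}\Big(\int_{y>x}\rho\Big)^2 .
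\]
Since $\rho$ decays as $x^{-4}$, the last integral and
$\int\rho^2|\int_0^x\rho^{-1}|$ are bounded uniformly in $R$; the linear end
pieces contribute $O(1/R)$. Hence $\delta_*$ has a positive lower bound
independent of $R$ and $g$. Fix $g$ below this bound.

Let $\phi_2$ be a normalized bump, dilated to fill $(R/2,R)$. Then
$\D(u_2)=O(R^{-2})$ by (\ref{form}), and $\|\rho_2\|_\infty=O(R^{-1})$. By
(\ref{A1}),
\[
E-e(g)=\tfrac12\D(u_1)-g\av{\rho(u_1^2-1)}+o(1)\qquad(R\to\infty).
\]
Take $u_1\propto1+tf$, with $f$ smooth, compactly supported, and such that
$\av f=0<\av{\rho f}$. The first term is of order $t^2$, and the second is
negative and of order $t$. So $E<e(g)$ for a small fixed $t>0$ and large $R$.

\section{Verification of the criterion in the square well}\label{appB}

Throughout this Appendix $0<\delta\le\min(\delta_*,g)$. We write $x=x_1$, and
a prime denotes $\partial_1$. Define
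\[
T=\int|\nabla\phi|^2=d\pi^2+\tau,\qquad I=2g\av\rho,\qquad
v=\frac{\av{\rho^2}}{\av\rho^2}-1 .
\]
Then $2\mu=T+I$ and $\sigma^2=vW^2$. Also $W\le2I$, because $\delta\le g$.

\subsection{Shape of the mixed state}

By uniqueness, $\phi$ has all the symmetries of the cube. Odd reflection
across the faces extends it to a smooth periodic solution of (\ref{gp}). The
operator $L_0=-\Delta+2g\rho-2\mu$ is non-negative on $H_0^1$ by (\ref{form}).

The function $\phi''$ vanishes on $\partial\Omega$, and
$(L_0+4g\rho)\phi''=-12g\phi\phi'^2\le0$. Testing with its positive part gives
$\phi''\le0$. The same holds in every direction, and
$-\Delta\phi/\phi=2\mu-2g\rho$. Therefore
\begin{equation}\label{B1}
0\le-\phi''/\phi\le2\mu,\qquad g\rho\le\mu .
\end{equation}

Let $z=-\phi'/\phi$ and $z_0=\pi\tan\pi x$. We claim that
\begin{equation}\label{B2}
0\le z\le z_0\qquad(0\le x<\tfrac12).
\end{equation}
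The lower bound follows from evenness and (\ref{B1}). For the upper bound,
consider $\omega=\phi'+z_0\phi=\cos\pi x\,(\phi/\cos\pi x)'$. It vanishes on
the boundary of the half cube $x>0$, and does so quadratically at $x=\frac12$.
Using $z_0''=2z_0z_0'$, one finds
$(L_0+2z_0')\omega=-4g\rho\phi'\ge0$. Testing with its negative part gives
$\omega\ge0$.

Thus $\rho/\cos^2\pi x$ increases with $|x|$. Let $[F]_n$ and $[F]_n^0$ be the
averages of $F(x)$ with the weights $\rho^n$ and $\cos^{2n}\pi x$.
Chebyshev's inequality for monotone functions yields
\begin{equation}\label{B3}
[F]_n\ge[F]_n^0\qquad\text{if $F$ is even and increases with $|x|$.}
\end{equation}
The inequality is reversed if $F$ decreases.

We also need that $\phi$ is log-concave. This is due to Lions \cite{lions},
and we recall the argument. Consider
$\partial_t\Psi=\Delta\Psi+2\mu\Psi-2g\Psi^3$, started from a small multiple
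of the first Dirichlet eigenfunction. The solution increases to $\phi$. The
Dirichlet heat flow in a convex domain preserves log-concavity \cite{bl}. So
does the reaction flow $y\mapsto ay/\sqrt{1+by^2}$, whose logarithm is concave
and increasing in $\log y$. The claim follows from the Trotter product formula.

\subsection{Upper bound on $W$}

Use $F=\sin\pi x-\frac13\sin^3\pi x$, with $F'=\pi\cos^3\pi x$, as a trial
function for $\delta_*$. By (\ref{B3}),
\begin{equation}\label{B4}
W\le4\delta_*\av\rho\le\frac{[F'^2]_1}{[F^2]_2}
\le\frac{[F'^2]_1^0}{[F^2]_2^0}
=\pi^2\,\frac{35/64}{37/288}=\frac{315}{74}\pi^2<4.26\,\pi^2 .
\end{equation}

\subsection{Upper bound on the variance}

Multiplying (\ref{gp}) by $\phi^3$ and integrating gives
$vI=T-\frac34\int|\nabla\rho|^2/\int\rho^2$. Since $\rho\in H_0^1$, the last
quotient is at least $d\pi^2$. Hence
\begin{equation}\label{B5}
vI\le\tau+\tfrac34\pi^2 .
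\end{equation}

To bound $\tau$, multiply (\ref{gp}) by $2h\phi'+h'\phi$ with
$h=x(\frac14-x^2)$. No boundary terms arise, and we obtain the virial identity
$2\int h'\phi'^2+g\int h'\rho^2=\frac12\int h'''\rho$. Equivalently,
\[
\int\phi'^2=3+\tfrac32\av{(1-4x^2)z^2}+\tfrac12I\,[\tfrac14-3x^2]_2 .
\]
Let $G=(1-4x^2)z_0$. The partial fraction expansion of the tangent gives
\[
G=8\sum_{n=1,3,5,\dots}x\Big(1-\frac{n^2-1}{n^2-4x^2}\Big),
\]
so $G$ is concave on $[0,\frac12]$. By (\ref{B2}) and (\ref{B3}),
\[
\av{(1-4x^2)z^2}\le\av{Gz}=\tfrac12[G']_1\le\tfrac12[G']_1^0
=\tfrac23\pi^2-2 .
\]
Moreover, $[x^2]_2\ge[x^2]_2^0=\frac1{12}-\frac5{8\pi^2}$. It follows that
$\int\phi'^2\le\pi^2+15I/16\pi^2$. Summing over the $d\le3$ directions,
\begin{equation}\label{B6}
\tau\le0.285\,I .
\end{equation}

For small $I$ we improve this by Temple's argument. On functions even in every
coordinate, the spectrum of $-\Delta-d\pi^2$ lies in
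$\{0\}\cup[8\pi^2,\infty)$. In the state $\phi$ this operator has mean $\tau$.
Its variance is $vI^2$, because $(-\Delta-T)\phi=(I-2g\rho)\phi$. Hence
$8\pi^2\tau\le\tau^2+vI^2$. With (\ref{B5}) and (\ref{B6}), this gives
\begin{equation}\label{B7}
\tau\,(8\pi^2-1.285\,I)\le\tfrac34\pi^2I .
\end{equation}

\subsection{Lower bound on the gap}

We show that $\lambda\ge\pi^2$ always, and that
\begin{equation}\label{B8}
\lambda\ge\pi^2(1+1/k)\qquad\text{if}\quad 2\mu\le\pi^2k^2,\quad 3\le k\le5 .
\end{equation}
We use the following theorem of Klartag and Barthe \cite{klartag,bk}. For a
log-concave measure that is invariant under all coordinate reflections, it
suffices to test the Poincar\'e inequality on functions that are odd in at
least one coordinate.

We may therefore take $f$ odd in $x$ and work on each line parallel to the $x$
axis. Suppose that $h(x)$ is positive and increasing on $(0,\frac12)$, and
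that $-h''+2zh'\ge\Lambda h$ in the sense of distributions. Integrating
$\rho(f'-fh'/h)^2\ge0$ by parts gives
$\int\rho f'^2dx\ge\Lambda\int\rho f^2dx$, and so $\lambda\ge\Lambda$. The
choice $h=\sin\pi x$ proves $\lambda\ge\pi^2$.

For (\ref{B8}), let $t=\frac12-x$. By (\ref{B1}), $z'\le z^2+\pi^2k^2$, and
$z\to\infty$ as $t\to0$. Integrating from the wall, we find $z\ge\zeta$, where
$\zeta=\pi k\cot\pi kt$ for $t\le1/2k$ and $\zeta=0$ otherwise. Put
$\ell^2=1+1/k$ and $r^2=1+\ell^2/k^2$, and define
\[
h=\sin\pi\ell x\quad(t\ge1/2k),\qquad
h=A\,\frac{\sin\pi krt}{\sin\pi kt}\quad(t\le1/2k),
\]
with $A$ fixed by continuity. On both pieces $h$ is positive and increasing in
$x$, and $-h''+2\zeta h'=\pi^2\ell^2h$.

It remains to check that $h'$ jumps downward at the junction. Since
$\ell-1\le1/2k$ and $\ell^2\ge6/5$, the left limit of $h'/\pi h$ is
\[
\ell\tan\Big[\frac\pi2\Big(1-\ell+\frac\ell k\Big)\Big]
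\ge\frac{\pi\ell^2}{4k}\Big(2-\frac1\ell\Big)>1.08\,\frac{\pi\ell^2}{4k}.
\]
With $y=\frac\pi2(r-1)$ and $r\le1.072$, the right limit is
\[
kr\tan y=\frac{\pi\ell^2}{4k}\,\frac{2r}{r+1}\,\frac{\tan y}y
<1.05\,\frac{\pi\ell^2}{4k}.
\]
This proves (\ref{B8}).

\subsection{Combining the bounds}

In this subsection $I$, $W$, $\lambda$, and $\mu$ are measured in units of
$\pi^2$. We have shown that $W\le\min(4.26,2I)$, that $2\mu\le3+1.285I$, and
that
\[
v\le0.285+\frac{0.75}I\quad(\text{all }I),\qquad
v\le\frac{0.75}{8-1.285I}+\frac{0.75}I\quad(I\le4).
\]
The second bound is convex in $I$, so on an interval it is enough to evaluate
it at the endpoints.

If $I\le2.13$, then $vW^2\le0.143W^2+1.5W$, and $\lambda\ge\frac43$ by
(\ref{B8}) with $k=3$. Hence
\[
\theta^2\le\frac{0.143W^2+1.5W}{\frac43(\frac83+W)} .
\]
The right side increases with $W$ and is below $0.974$ at $W=4.26$.

For larger $I$ we use that $\theta^2=vW^2/[\lambda(2\lambda+W)]$ increases
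with $W$, and set $W=4.26$:
\[
\begin{array}{c|c|c|c|c}
\text{range of }I&\ v\le\ &\ k\ &\ \lambda\ge\ &\ \theta^2\le\ \\ \hline
{[2.13,\,4.6]}&0.495&3&4/3&0.974\\
{[4.6,\,10]}&0.449&4&5/4&0.965\\
{[10,\,17]}&0.360&5&6/5&0.818\\
{[17,\,\infty)}&0.330&\text{--}&1&0.957
\end{array}
\]
In every case $\theta<0.99$.

\section{Proof of Theorem~\ref{thm1}}\label{appC}

\emph{Part (a).} For $\delta\le0$ the claim is immediate from (\ref{split}).
For $0<\delta\le\delta_*$, Proposition~\ref{prop} and Appendix~\ref{appB} give
\begin{equation}\label{C1}
E-e(g)\ge\frac{\pi^2}{800}(s_1+s_2)^2 .
\end{equation}
The right side vanishes only if $\phi_1=\phi_2=\phi$.

\emph{Part (c).} Let $M=\max\rho=\rho(0)$. By (\ref{B2}),
$\rho\ge M\prod_i\cos^2\pi x_i$, so $M\le2^d$. The bounds on $\delta_*$ follow
from $\delta_*\ge\lambda/4M\ge\pi^2/4M$, from (\ref{B4}), and from
$\av\rho\ge1$. These estimates do not depend on $\delta$.

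Trial functions approximating the constant show that $e(g)/g\to1$ as
$g\to\infty$. Since $\mu\le e(g)$, Eq.~(\ref{B1}) gives $M\to1$. Together with
$\int\rho=1$, this implies $\rho\to1$ in $L^2$. Thus
$\liminf\delta_*\ge\pi^2/4$, and the trial function $\sin\pi x_1$ gives the
matching upper bound.

\emph{Part (b).} Let $g\le g_0$. All constants below depend only on $g_0$.
Note that $\delta_*<\delta\le g_0$. Let $f$ minimize the first quotient in
(\ref{eig}), with $\av{f^2}=1$. Then
$\av{\rho f^2}\ge\lambda/4\delta_*\ge\pi^2/4g_0$. Also
$\D(f)\le4g_0M$, so $\phi f$ is bounded in $H_0^1\subset L^4$. Inserting
$u_{1,2}=\sqrt{1-t^2}\pm tf$ in (\ref{split}) gives
\[
E-e(g)=-4\varepsilon t^2\av{\rho f^2}+O(t^4).
\]
Taking $t^2$ to be a small multiple of $\varepsilon$, we see that the
ground-state energy is at most $e(g)-c_1\varepsilon^2$.

Conversely, a ground state obeys $-\Delta\phi_\alpha\le2\mu_\alpha\phi_\alpha$
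with $\mu_\alpha\le2e(g)$. It is therefore bounded in $L^\infty$, and
\[
\int(\rho_1-\rho_2)^2\le\|\phi_1+\phi_2\|_\infty^2\,\|\phi_1-\phi_2\|_2^2
\le4C_1(1-\eta).
\]
Apply (\ref{C1}) to this pair at the parameters $(g,\delta_*)$, and use
(\ref{A3}) and (\ref{split}). The result is
\[
\frac{\pi^2}{1800}(1-\eta)^2-C_1\varepsilon(1-\eta)\le E-e(g)
\le-c_1\varepsilon^2 .
\]
All four inequalities in (b) follow.

\emph{Convex containers.} Let $\Omega$ be any bounded convex domain and $V=0$.
The mixed state is again log-concave, so
$\lambda\ge\pi^2/(\operatorname{diam}\Omega)^2$ by the weighted
Payne-Weinberger inequality \cite{fnt}. The maximum principle gives
$g\rho\le\mu$. As above, $\rho$ stays bounded and tends to $1/|\Omega|$ in
$L^2$ as $g\to\infty$. The trial function $x_1-\av{x_1}$ shows that $\delta_*$
stays bounded, and so $\sigma\to0$ for $\delta\le\delta_*$. Hence
(\ref{crit}) holds for large $g$, and so does statement (a).

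\section{Proof of Theorem~\ref{thm2}}\label{appD}

\subsection{The strong-coupling limit}

We describe the local composition by an angle $\vartheta\in[0,\pi]$, as in
\cite{aftalion}, and put $s=\cos\vartheta$. Define
\begin{equation}\label{D1}
J_\delta=\int_\Omega\tfrac14|\nabla\vartheta|^2-\delta(s-p)^2,\qquad
\vartheta\in H^1(\Omega),\quad\int s=p .
\end{equation}
We claim the following. If $\beta\to\infty$ and $\delta$ converges, then along
a subsequence the ground-state densities converge in $L^2$ to $1\pm s$, where
$s$ minimizes (\ref{D1}) at the limiting value of $\delta$.

Recall that $M\to1$ and $\int\rho=1$. Since $\rho$ decreases in each $|x_i|$,
it tends to $1$ locally uniformly.

For the upper bound, take an admissible $\vartheta$. As
$\sin\vartheta\not\equiv0$, we can choose $t\to0$ so that
$\vartheta_t=\vartheta+t\sin\vartheta$ satisfies $\av{\cos\vartheta_t}=p$. For
$(u_1,u_2)=\sqrt2\,(\cos\frac{\vartheta_t}2,\sin\frac{\vartheta_t}2)$, the
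$g$ term in (\ref{split}) vanishes, and $E-e(g)\to J_\delta-\delta p^2$.

For the lower bound, use
$\int(\rho_1-\rho_2)^2\le2\int(\rho_1+\rho_2-2\rho)^2+8M$ in (\ref{split}).
For ground states, this shows that $\D(u_\alpha)$ is bounded and that
$\rho_1+\rho_2\to2$ in $L^2$. A subsequence of $(u_1,u_2)$ then converges
weakly in $H^1_{\rm loc}$ and almost everywhere, to a limit with
$u_1^2+u_2^2=2$. Since $\rho_\alpha\le\rho_1+\rho_2$, the densities converge
in $L^2$. Lower semicontinuity of the gradient term proves the claim.

\subsection{Separation occurs before the linear instability}

Write $\delta_l=\pi^2/[4(1-p^2)]$. In the variables $X_i=\pi(x_i+\frac12)$,
\[
\frac{4J_{\delta_l}}{\pi^2}=\int_\Omega\frac{|\nabla_Xs|^2}{1-s^2}-a(s-p)^2,
\qquad a=\frac1{1-p^2}.
\]
Take $s=p+tf+t^2h$ with
\[
f=\sum_i\cos X_i,\qquad
h=-pa\Big(\frac12\sum_i\cos2X_i+4\sum_{i<j}\cos X_i\cos X_j\Big).
\]
We have $(1-s^2)^{-1}=a+2pa^2(s-p)+(1+3p^2)a^3(s-p)^2+\cdots$. The terms of
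order $t^2$ and $t^3$ in $J_{\delta_l}$ integrate to zero. After an
integration by parts, the coefficient of $t^4$ in $4J_{\delta_l}/\pi^2$ is
\[
\int a(|\nabla_Xh|^2-h^2)+2pa^2h\,(2f^2-|\nabla_Xf|^2)
+(1+3p^2)a^3f^2|\nabla_Xf|^2 .
\]
Let $n=d(d-1)/2$. The first two terms add up to $-p^2a^3(\frac38d+4n)$, and
the third equals $(1+3p^2)a^3(\frac18d+\frac12n)$. The total is
\[
\frac{da^3}8\big[2d-1-10(d-1)p^2\big],
\]
which is negative under the hypotheses of the theorem. So
$\min J_{\delta_l}<0$, and we can fix $\delta_1<\delta_l$ with
$\min J_{\delta_1}<0$.

\subsection{Nonconstant minimizers stay away from the constant}

The problem (\ref{D1}) is unchanged under
$\vartheta\mapsto\arccos(\cos\vartheta)$, so the restriction to $[0,\pi]$
imposes no constraint on variations. A minimizer therefore solves
\[
-\tfrac12\Delta\vartheta+2\delta\cos\vartheta\sin\vartheta=\kappa\sin\vartheta
\]
with Neumann boundary conditions. Integration gives $|\kappa|\le2\delta$. By
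even reflection and elliptic regularity, the minimizers for
$0\le\delta\le\delta_1$ are analytic and form a compact set in $C^1$.

The Neumann Poincar\'e inequality gives
\[
J_\delta\ge\Big[\frac{\pi^2}{4\max(1-s^2)}-\delta_1\Big]\int(s-p)^2 .
\]
The bracket is positive if $s$ is uniformly close to $p$, whereas
$\min J_\delta\le0$. So the nonconstant minimizers also form a compact set.

Each of them has $\int\vec xs\ne0$. To see this, we use two-point
rearrangement. Let $\bar s$ be the reflection of $s$ in the plane $x_i=0$.
Replace $s$ by $\max(s,\bar s)$ for $x_i>0$ and by $\min(s,\bar s)$ for
$x_i<0$. The result is again a minimizer, and is therefore analytic. It
follows that $s-\bar s$ has one sign for $x_i>0$. Thus $\int x_is=0$ forces
$s$ to be even in $x_i$. If $s$ were even in every coordinate, we could
stretch its restriction to $(0,\frac12)^d$ over the whole of $\Omega$. This
keeps the distribution of $s$ and divides the gradient term by four, which
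contradicts minimality.

By compactness, there is a $c>0$ such that every nonconstant minimizer with
$0\le\delta\le\delta_1$ has $\int(s-p)^2\ge3c$ and $|\int\vec xs|\ge c$.

\subsection{Finite coupling}

Let $O=\int\rho_1\rho_2$. Along the convergent subsequences found above,
\[
O\to1-p^2-\int(s-p)^2,\qquad
\vec r_1-\vec r_2\to\frac2{1-p^2}\int\vec xs .
\]
Hence, for large $\beta$, every ground state with $0\le\delta\le\delta_1$ is
of one of two types:
\begin{align*}
\text{mixed:}&\quad O\ge1-p^2-c,\quad |\vec r_1-\vec r_2|=o(1);\\
\text{separated:}&\quad O\le1-p^2-2c,\quad |\vec r_1-\vec r_2|\ge c .
\end{align*}
Only the first type occurs at $\delta=0$, and only the second at
$\delta=\delta_1$.

Fix such a $\beta$. By compactness of ground states, the set of $\delta$ at
which a given type occurs is closed. The two sets cover $[0,\delta_1]$, so
they meet at some $\delta_c\in(0,\delta_1)$.

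The functional (\ref{fun}) is affine in $\beta_{12}$ with slope $O$. Therefore
$O$ cannot increase when we pass from any ground state to one at a larger
$\beta_{12}$. This proves (a) and (b). The ground-state energy is concave in
$\beta_{12}$. Using the two coexisting states as trial states, we see that at
$\delta_c$ its left derivative is at least $1-p^2-c$ and its right derivative
is at most $1-p^2-2c$. This proves (c).

\end{document}
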